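\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sV}{{\tt V}}
\newcommand{\sE}{{\tt E}}
\newcommand{\dd}{{\tt d}}
\newcommand{\subeq}{\subseteq}
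\newcommand{\oline}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dS}{dS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title{Haag duality for unitary representations\\ of the Lorentz group on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frahm, Neeb and \'Olafsson attached to every irreducible antiunitary representation of $\SO_{1,d}(\R)$ a net of real subspaces on de Sitter space and proved that it is local, $\sH(\cO)\subeq\sH(\cO')'$. We compute the codimension of this inclusion for all $d\geq2$, all antiunitary representations, and all causal completions $\cO$ of Lipschitz domains $B$ in spacelike Cauchy surfaces. It is obtained by pairing the $(\g,K)$-cohomology of the representation with the reduced homology of $B$. In particular, Haag duality holds on double cones for every representation. It holds on all these regions if and only if no non-trivial irreducible subrepresentation has the infinitesimal character of a finite-dimensional one. Some boundary regularity is necessary: every non-trivial irreducible representation violates duality on some causally complete region.
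\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Nets of real subspaces.}
Let $d\geq2$, and let $G=\SO_{1,d}(\R)_e$ act on de Sitter space $M=\dS^d$. We denote by $\cO'$ the open spacelike complement of an open set $\cO\subeq M$, and by $\sH'$ the complement of a real subspace $\sH$ of a complex Hilbert space with respect to $\Im\la\cdot,\cdot\ra$.

Given an irreducible antiunitary representation $(U,\cH)$ of $\SO_{1,d}(\R)$, Frahm, Neeb and \'Olafsson \cite{FNO23} smear boundary values of $K$-finite vectors with test functions. This produces closed real subspaces $\sH(\cO)\subeq\cH$, which form an isotone covariant net with the Reeh--Schlieder and Bisognano--Wichmann properties. The Locality Theorem \cite[\S5.3]{FNO24} states that
\begin{equation}\label{eq:loc}
\sH(\cO)\subeq\sH(\cO')'.
\end{equation}
The net extends canonically to reducible representations (Subsection~\ref{ss:red}).

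{\bf From locality to duality.}
Equality in \eqref{eq:loc} is called {\it Haag duality}. After second quantization it says that the von Neumann algebras of $\cO$ and $\cO'$ are each other's commutants (\cite{Ar63}). Our aim is to compute the {\it duality defect}
\[ \sD(\cO):=\sH(\cO')'/\sH(\cO). \]
Let $\Sigma\subeq M$ be a smooth spacelike Cauchy surface. An open set $B\subeq\Sigma$, $B\neq\emptyset,\Sigma$, is a {\it Lipschitz domain} if near each boundary point it is, in some smooth chart, the region above a Lipschitz graph. It need not be connected. We call its domain of dependence $\cO_B$ a {\it Lipschitz diamond}. Double cones, their spacelike complements, and wedges are examples. We write $\tilde b_j(B)$ for the reduced Betti numbers of $B$.

{\bf Cohomological representations.}
We call an irreducible unitary representation $\pi$ of $G$ {\it cohomological} if it is non-trivial and has the infinitesimal character of a finite-dimensional simple $\g$-module $E_\pi$. There is then an integer $p=p(\pi)$, $1\leq p\leq d/2$, such that $H^j(\g,K;\pi\otimes E_\pi^*)$ is one-dimensional for $j\in\{p,d-p\}$ and zero otherwise (Subsection~\ref{ss:coh}). We put
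\[ \vartheta_\pi(B):=\dim E_\pi\cdot\sum_{j\in\{p,\,d-p\}}\tilde b_{j-1}(B), \]
where the sum has one term if $p=d/2$. For all other irreducible $\pi$ we put $\vartheta_\pi(B):=0$.

\begin{thm}[Duality Theorem]\label{thm:main}
Let $U$ be an antiunitary representation of $\SO_{1,d}(\R)$, $d\geq2$, on a separable Hilbert space, and let $m_U(\pi)$ be the multiplicity of $\pi$ as a subrepresentation of $U|_G$. Then every Lipschitz diamond satisfies
\[ \dim_\R\big(\sH(\cO_B')'/\sH(\cO_B)\big)=\sum_{\pi\ {\rm cohomological}}m_U(\pi)\,\vartheta_\pi(B), \]
where $\infty\cdot0=0$. If $U$ is irreducible, this number is finite.
\end{thm}

\begin{cor}\label{cor:main}
\begin{itemize}
\item[\rm(a)] Haag duality holds on a Lipschitz diamond $\cO_B$ for every $U$ if and only if $B$ has the real homology of a point. In particular, it always holds on double cones.
\item[\rm(b)] Haag duality holds for $U$ on every Lipschitz diamond if and only if $U|_G$ has no cohomological subrepresentation.
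\end{itemize}
\end{cor}

One might hope that, in the situation of (b), duality extends to all open sets with $\cO=\cO''$. Theorem~\ref{thm:rough} shows that this is false for every non-trivial irreducible $U$.

{\bf Method and contents.}
Cauchy data of fields with spin satisfy constraints, and cutting them off destroys these constraints. We avoid writing the constraints down. After the preliminaries in Section~\ref{sec:2}, we embed $\cH$ in Section~\ref{sec:3} as a closed subspace of a Sobolev space of Cauchy data. Locality turns the commutator into a differential operator on $\Sigma$, and Lorentz invariance forces its symbol to have constant rank at all non-zero {\it complex} covectors. In Section~\ref{sec:4} this leads to a compact perturbation of the identity which maps $\sH(\cO_B')'$ into $\sH(\cO_B)$. It follows that the defect is a finite-dimensional $\g$-module, which we compute in Section~\ref{sec:5} by translation to differential forms. Section~\ref{sec:6} treats reducible representations and irregular regions, and Section~\ref{sec:7} lists what remains open.

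{\bf Relation to earlier work.}
For the scalar field, duality is due to Araki on Minkowski space \cite{Ar64} and to Verch for Hadamard vacua on curved spacetimes \cite{Ve97}. Scalar nets on $\dS^2$ are studied in \cite{JM18,BJM23}. Brunetti, Guido and Longo \cite{BGL02} define local subspaces by intersecting wedge subspaces. With that definition, duality on double cones is essentially built in and the difficulty moves to additivity. Proposition~\ref{prop:red} shows that their double cone subspaces are those of \cite{FNO23}. Nets defined by wedge intersections, and locality on the level of wedges, are developed for general Lie groups in \cite{MN24,Ne25,MNO26}.

Topological violations of duality are known for the electromagnetic field \cite{LRT78} and for derivatives of the chiral current \cite{Yn94}. In the physics literature they appear as generalized symmetries; see \cite{BCM22} for the graviton and \cite{HR15} for the charges of the partially massless spin two field. Exhibiting such charges bounds the defect from below. Theorem~\ref{thm:main} gives its exact value on de Sitter space for all integer spins, masses and dimensions.

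The combination of the Nullstellensatz with kernels supported in cones goes back to Smith \cite{Sm70}. Support preserving parametrices for the de Rham complex are constructed in \cite{CM10}, and related results for other operators are in \cite{GS22,IMOT25}. In Section~\ref{sec:3} we use the plane waves of Bros and Moschella \cite{BM96} and the spectrum generating method of \cite{BOO96}.

\section{Preliminaries and notations}\label{sec:2}

This section fixes conventions and states the results that we quote.

\subsection{Notation}

Let $\beta(x,y)=x_0y_0-x_1y_1-\cdots-x_dy_d$, so that $M=\{x\colon\beta(x,x)=-1\}$. Let $K\cong\SO_d(\R)$ and $H$ be the stabilizers of $\be_0$ and $\be_1$ in $G$, with decompositions $\g=\fk\oplus\fp=\fh\oplus\fq$. We put $q(g)=g\be_1$ and $\rho=\frac{d-1}2$. The boost generator $hx=(x_1,x_0,0,\ldots,0)$ defines the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ and the wedge $W=\{x\in M\colon x_1>|x_0|\}$. In $G_\C=\SO_{1,d}(\C)$ we consider
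\[ \kappa:=\exp\big(\tfrac{\pi i}2h\big)\quad\mbox{and}\quad\tau:=\kappa^2={\rm diag}(-1,-1,1,\ldots,1). \]
Then $\kappa^4=1$ and $\kappa\be_0=i\be_1$, and $\Ad(\kappa)$ maps $\fk_\C$ to $\fh_\C$ and $\fp_\C$ to $\fq_\C$.

In an antiunitary representation $U$ of $\SO_{1,d}(\R)=G\cup G\tau$, the group $G$ acts unitarily and $J:=U(\tau)$ is antiunitary. We call $U$ {\it non-trivial} if $U|_G$ is. If $U$ is irreducible, then $U|_G$ has at most two irreducible summands. A unitary representation $\pi$ of $G$ is contained in the antiunitary representation $\tilde\pi$ given by $\tilde\pi(g)=\pi(g)\oplus\oline\pi(\tau g\tau)$, with $J$ the flip. Scalar products are linear in the second argument.

\subsection{Distribution vectors and the net}\label{ss:net}

Let $U$ be a finite sum of irreducible antiunitary representations and $X$ its space of $K$-finite vectors. Let $\Omega\geq0$ be the Casimir operator of $K$, and let $\cH^k$, $k\in\Z$, be the completion of $X$ for $\|v\|_k=\|(1+\Omega)^{k/2}v\|$. The inclusions $\cH^{k+1}\to\cH^k$ are compact. Since the Casimir operator of $G$ is bounded, the spaces of smooth and of distribution vectors are $\cH^\infty=\bigcap_k\cH^k$ and $\cH^{-\infty}=\bigcup_k\cH^k$. We denote the actions on all these spaces by $U$ and $\dd U$.

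By \cite{FNO23} (see also \cite[\S\S2.6, 2.7]{FNO24}), the limits
\[ \beta^\pm(w)=\lim_{t\to\pm\pi/2}e^{-it\partial U(h)}w,\qquad w\in X,\ |t|<\pi/2, \]
exist weakly in $\cH^{-\infty}$, and
\begin{equation}\label{eq:beta}
\beta^\pm\circ\dd U(x)=\dd U(\Ad(\kappa)^{\mp1}x)\circ\beta^\pm\quad(x\in\g_\C),\qquad J\beta^+=\beta^-J.
\end{equation}
Let $\cE\subeq X$ be a finite-dimensional generating subspace, invariant under $K$ and $J$, and put $\sE_H=\beta^+(\cE^J)$. Then $\sH(\cO)$ is the closure in $\cH$ of the $\g$-invariant space
\[ \sH_0(\cO):={\rm span}_\R\,U\big(C_c^\infty(q^{-1}(\cO),\R)\big)\sE_H\subeq\cH^\infty. \]
We write $\sH^k(\cO)$ for its closure in $\cH^k$, $0\leq k\leq\infty$. By a partition of unity, the net is {\it additive}: $\sH(\bigcup_j\cO_j)$ is the closed span of the $\sH(\cO_j)$. The Bisognano--Wichmann property says that $\sH(W)=\sV:={\rm Fix}(Je^{\pi i\partial U(h)})$.

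\begin{lem}\label{lem:Y}
The space $Y:=\beta^+(X^J)$ is a real $\g$-module generated by $\sE_H$, and $\sH_0(\cO)$ is unchanged if $\sE_H$ is replaced by any generating subspace of $Y$. If $U$ is irreducible and non-trivial, then $Y$ is simple, and $\sH_0(\cO)=\dd U(I)\sH_0(\cO)$ for every two-sided ideal $I$ of finite codimension in the enveloping algebra of $\g$.
\end{lem}

\begin{proof}
The real form $\g^c=\Ad(\kappa)\g=\g_0+i\g_1+i\g_{-1}$ commutes with $J$, and $\cE^J$ generates the $\g^c$-module $X^J$. So the first claim follows from \eqref{eq:beta}. The second holds because $U(\varphi)\dd U(x)=U(\varphi_1)$ for a derivative $\varphi_1$ of $\varphi$.

Let $U$ be irreducible and non-trivial. The complex span of a $\g^c$-submodule of $X^J$ is a $J$-invariant $(\g,K)$-submodule of $X$, so $X^J$ is simple. As $Y\neq0$ by the Reeh--Schlieder property, $Y$ is simple and infinite-dimensional. Hence $\dd U(I)Y=Y$. For $u\in I$ we have a finite expansion $\Ad(g)u=\sum_jm_j(g)u_j$ with $u_j\in I$ and real smooth functions $m_j$. Now the last claim follows from $U(\varphi)\dd U(u)=\sum_j\dd U(u_j)U(m_j\varphi)$.
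\end{proof}

In particular, the net does not depend on $\cE$ and is compatible with finite direct sums.

\subsection{Diamonds and the Cauchy problem}

Cauchy surfaces $\Sigma$ are always smooth and spacelike. They are diffeomorphic to $\Sigma_0=\{x\in M\colon x_0=0\}=\bS^{d-1}$. Let $\cJ(A)$ be the union of the causal future and past of $A\subeq M$. For any open $B\subeq\Sigma$,
\[ \cO_B=M\setminus\cJ(\Sigma\setminus B)\quad\mbox{and}\quad\cO_B'=\cO_{\Sigma\setminus\oline B}. \]
We use the following facts on a normally hyperbolic operator $P$ on $M$ (\cite[Ch.~3]{BGP07}, \cite[\S23.2]{Ho85}).
\begin{itemize}
\item[(P1)] Distributional solutions of $Pu=0$ correspond bijectively and continuously to their Cauchy data $\varrho u$, which consist of the restriction to $\Sigma$ and the future normal derivative. A solution vanishes on $\cO_B$ if and only if its data vanish on $B$.
\item[(P2)] The evolution between two Cauchy surfaces is an isomorphism of the Sobolev spaces $H^t\oplus H^{t-1}$ for every $t\in\R$.
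\item[(P3)] On compactly supported distributions, the causal propagator $S$ satisfies $SP=0$ and $\supp Sf\subeq\cJ(\supp f)$. A solution satisfies $u=SP(\chi u)$, where $\chi$ is the indicator function of the future of $\Sigma$ or a smoothing of it. In particular, a solution with data in $C_c^\infty(B)$ is of the form $S\varphi$ with $\varphi\in C_c^\infty(\cO_B)$.
\end{itemize}

If $B$ is a Lipschitz domain, then every point of $\Sigma$ has a neighborhood $V$, relatively compact in a chart, for which there are a non-empty open cone $\Gamma\subeq\R^{d-1}\setminus\{0\}$ and $\varepsilon>0$ with
\begin{equation}\label{eq:cone}
x+y\in B\quad\mbox{for}\quad x\in V\cap\oline B,\ y\in\Gamma,\ |y|<\varepsilon.
\end{equation}
A partition of unity and mollifiers supported in these cones show that $C_c^\infty(B)$ is dense in $\{f\in H^t(\Sigma)\colon\supp f\subeq\oline B\}$ for all $t\in\R\cup\{\infty\}$.

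\subsection{Cohomological representations}\label{ss:coh}

\begin{itemize}
\item[(C1)] (\cite[\S VI.4]{BW00}, \cite[Ch.~2]{KS18}) For $1\leq p\leq d/2$, let $Z_p$ be the space of exact complex $p$-forms on $\bS^{d-1}$, with the conformal action of $G$. It is the space of smooth vectors of a unitary representation, which is irreducible for $p<d/2$. For $p=d/2$ it has two inequivalent irreducible summands $Z_p^\pm$, each containing one of the two $K$-types in $\Lambda^p\C^d$. These exhaust the non-trivial irreducible $(\g,K)$-modules with trivial infinitesimal character. Their $(\g,K)$-cohomology is one-dimensional in the degrees $p$ and $d-p$, and zero otherwise.
\item[(C2)] (Translation principle, \cite{Zu77}) If $\pi$ is cohomological, there is a unique irreducible $Z$ in (C1) such that $\cH_\pi^\infty$ is isomorphic to the summand of $Z\otimes E_\pi$ with the generalized infinitesimal character of $E_\pi$. Moreover, $H^\bullet(\g,K;\pi\otimes E_\pi^*)\cong H^\bullet(\g,K;Z)$.
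\end{itemize}
In (C2) we passed to smooth vectors with the Casselman--Wallach Theorem (\cite[Ch.~11]{Wa92}). We also used that $E_\pi$ integrates to $G_\C$. For $d\geq3$ this holds because the infinitesimal character of $\pi$ is that of a principal series induced from a representation of $\SO_{d-1}(\R)$, whose highest weight has integer entries. For $d=2$ it follows from Bargmann's classification.

\section{Realization in Sobolev spaces of Cauchy data}\label{sec:3}

In this section we show that the norm of $\cH$ is equivalent to the Sobolev norm of a suitable local field. We begin on the forward light cone $L=G(\be_0+\be_1)$, in which we embed $\bS^{d-1}$ by $\omega\mapsto(1,\omega)$.

\begin{lem}\label{lem:cone}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$. Then there are a finite-dimensional $G_\C$-module $F$, numbers $n\in\N$ and $\lambda\in\C$ with $\Re\lambda<n$, and a $G$-equivariant linear map $\iota$ from $\cH_\pi^\infty$ to the smooth functions $L\to F$ homogeneous of degree $n-\lambda-\rho$, such that
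\[ \|v\|_k\asymp\|\iota v\|_{H^{k-\Re\lambda}(\bS^{d-1},F)}\quad\mbox{for each}\quad k\in\Z. \]
\end{lem}

\begin{proof}
By Casselman's Embedding Theorem (\cite[\S3.8]{Wa88}), the $(\g,K)$-module $X_\pi$ of $\pi$ lies in a principal series $\pi_\lambda$. This consists of functions $f\colon G\to V_\sigma$ with
\[ f(gm\exp(th)\exp x)=e^{-(\lambda+\rho)t}\sigma(m)^{-1}f(g),\qquad m\in\SO_{d-1}(\R),\ x\in\g_1, \]
where $\sigma$ is irreducible. For $y\in\fp_\C$ let $m_y(k)=(y,\Ad(k)h)$, with the invariant form normalized by $(h,h)=1$. On functions on $K$ we have (\cite{BOO96})
\begin{equation}\label{eq:sg}
\pi_\lambda(y)=\tfrac12[\Omega,m_y]+\lambda m_y.
\end{equation}
Here $\Omega$ is normalized to have the eigenvalue $d-1$ on $\fp$.

By the branching law, the $K$-types have multiplicity one. Their highest weights form finitely many strings $(l,\mu')$, $l\geq l_0$, with $\mu'$ fixed. From $l$ to $l+1$ the eigenvalue of $\Omega$ increases by $2(l+\rho)$. Let $y\in\fp_\C$ be a highest weight vector. (For $d=2$ the strings are $\pm l$, and we use the two weight vectors of $\fp_\C$.) We can choose non-zero highest weight vectors $f_l$ along a string with $f_{l+1}=m_yf_l$. By \eqref{eq:sg},
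\[ \pi_\lambda(y)f_l=(l+\rho+\lambda)f_{l+1}, \]
and the component of $\pi_\lambda(\oline y)f_{l+1}$ in the $K$-type of $f_l$ is
\[ (\lambda-l-\rho)\,\|f_{l+1}\|_{L^2}^2\|f_l\|_{L^2}^{-2}\,f_l. \]
So $X_\pi$ contains either all or none of the $f_l$ with $l$ large. In the first case put $a_l=\|f_l\|_{\cH_\pi}^2/\|f_l\|_{L^2}^2$. Unitarity gives $(l+\rho+\lambda)a_{l+1}=(l+\rho-\oline\lambda)a_l$. Hence $a_{l+1}/a_l=1-2\Re\lambda/l+O(l^{-2})$, and $a_l\asymp l^{-2\Re\lambda}$. The exponent is the same for all strings, so
\begin{equation}\label{eq:norm}
\|v\|_k\asymp\|(1+\Omega)^{(k-\Re\lambda)/2}v\|_{L^2(K)}\quad\mbox{for}\quad v\in X_\pi.
\end{equation}

Choose $n>\Re\lambda$ so large that $(n,\sigma)$ is the highest weight of a simple $G_\C$-module $F$. We identify $V_\sigma$ with the $n$-eigenspace of $h$ in $F$, which is annihilated by $\g_1$. Then $(\iota f)(g(\be_0+\be_1)):=gf(g)$ is well defined, equivariant and homogeneous of the stated degree. On $C^\infty(\bS^{d-1},F)$ the operator $\Omega$ is elliptic of order two. So \eqref{eq:norm} is the asserted equivalence, and $\iota$ extends to $\cH_\pi^\infty$.
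\end{proof}

From here to the end of Subsection~\ref{ss:fin}, $U$ is irreducible and non-trivial. We apply Lemma~\ref{lem:cone} to an irreducible subrepresentation $\pi$ of $U|_G$ and put
\[ \nu:=\lambda-\rho-n,\qquad P:=\Box-\nu(\nu+d-1),\qquad \cK^k:=H^{k-n+\frac12}(\Sigma,F)\oplus H^{k-n-\frac12}(\Sigma,F). \]
The wave operator $\Box$ of $M$ acts componentwise on $F$-valued functions. Note that $\Re\nu<0$.

\begin{prop}\label{prop:Phi}
There is a real linear $G$-equivariant map $\Phi\colon\cH^{-\infty}\to C^{-\infty}(M,F)$ with $P\Phi=0$ and the following properties.
\begin{itemize}
\item[\rm(a)] $\Phi v$ vanishes on an open set $\cO$ if and only if $\Im\la\sH_0(\cO),v\ra=0$.
\item[\rm(b)] For every $\Sigma$ and $k\in\Z$, the map $\Phi_\Sigma:=\varrho\Phi\colon\cH^k\to\cK^k$ is bounded and bounded below.
\end{itemize}
\end{prop}

\begin{proof}
Let $\pr$ be the orthogonal projection onto $\cH_\pi$. The positive operator $\pr+J\pr J$ commutes with $U$, so it is a scalar. Thus
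\begin{equation}\label{eq:pr}
\|v\|_k\asymp\|\pr v\|_k+\|\pr Jv\|_k.
\end{equation}
For $v\in\cH^\infty$ put $f_v(\omega)=(\iota\pr v)(1,\omega)$. For $\Re z$ in the open forward cone, consider
\[ \mathcal Pv(z)=\int_{\bS^{d-1}}\beta(z,(1,\omega))^\nu f_v(\omega)\,d\omega. \]
The integrand is the restriction of a function on $L$ of degree $-(d-1)$, so $\mathcal P$ is $G$-equivariant. The map $v\mapsto\mathcal Pv(\be_0)$ is continuous and $K$-equivariant. As $X=X^J+iX^J$, it has the form $\sum_j\la w_j,v\ra\phi_j$, with finitely many $w_j\in X^J$ and with $\phi_j\in F$ linearly independent over $\R$. Equivariance and analytic continuation give
\[ \mathcal Pv(g\exp(ith)\be_0)=\sum_j\la U(g)e^{-it\partial U(h)}w_j,v\ra\,g\exp(ith)\phi_j\quad\mbox{for}\quad|t|<\pi/2. \]
For $t\to\pm\pi/2$ we obtain
\begin{equation}\label{eq:u}
u_v(\pm g\be_1)=\sum_j\la U(g)\beta^\pm(w_j),v\ra\,g\kappa^{\pm1}\phi_j,
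\end{equation}
where
\[ u_v(x):=\int_{\bS^{d-1}}\big(0+i\beta(x,(1,\omega))\big)^\nu f_v(\omega)\,d\omega,\qquad x\in M. \]
The kernel is the boundary value from the right half plane. It is a distribution in $\omega$ depending smoothly on $x$, because $0$ is a regular value of $\omega\mapsto\beta(x,(1,\omega))$. It is homogeneous of degree $\nu$ in $x$ and solves the ambient wave equation, so $Pu_v=0$. We define
\[ \Phi v(x):=\tfrac1{2i}\big(u_v(x)-\tau u_{Jv}(\tau x)\big). \]
As $\tau g\be_1=-(\tau g\tau)\be_1$, $\tau\kappa^{-1}=\kappa$ and $\beta^-(w_j)=J\beta^+(w_j)$, equation \eqref{eq:u} yields
\begin{equation}\label{eq:Phi}
\Phi v(g\be_1)=\sum_j\Im\la U(g)\beta^+(w_j),v\ra\,g\kappa\phi_j.
\end{equation}

(b) By (P2) we may take $\Sigma=\Sigma_0$. Let $A_\nu f(\bx)=\int(0-i\bx\cdot\omega)^\nu f(\omega)\,d\omega$. The data of $u_v$ are $(A_\nu f_v,i\nu A_{\nu-1}f_v)$. Since $\tau$ reverses time, those of $2i\Phi v$ are
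\begin{equation}\label{eq:data}
\big(A_\nu(f_v-f_v'),\ i\nu A_{\nu-1}(f_v+f_v')\big),\quad\mbox{where}\quad f_v'(\omega)=\tau f_{Jv}(\tau\omega).
\end{equation}
On spherical harmonics of degree $l$, the operator $A_\nu$ has the eigenvalue
\[ \pi^{d/2}2^{-\nu}i^l\,\frac{\Gamma(\frac{l-\nu}2)}{\Gamma(-\nu)\Gamma(\frac{l+\nu+d}2)}. \]
To see this, insert $(0-is)^\nu=\Gamma(-\nu)^{-1}\int_0^\infty r^{-\nu-1}e^{irs}\,dr$, use that the kernel $e^{ir\bx\cdot\omega}$ has the eigenvalue $(2\pi)^{d/2}i^lr^{1-d/2}J_{l+d/2-1}(r)$, evaluate Weber's integral, and continue analytically in $\nu$. For large $l$ the modulus of the eigenvalue is comparable to $l^{-\Re\nu-d/2}=l^{n-\frac12-\Re\lambda}$. With Lemma~\ref{lem:cone}, \eqref{eq:pr} and \eqref{eq:data} we get
\[ \|\Phi_\Sigma v\|_{\cK^k}\lesssim\|v\|_k\lesssim\|\Phi_\Sigma v\|_{\cK^k}+\|v\|_{k-1}. \]
So $\Phi$ extends to $\cH^{-\infty}$, and \eqref{eq:Phi} remains valid as an identity of distributions on $G$. Only finitely many eigenvalues of $A_\nu$ and $A_{\nu-1}$ vanish. Hence $\ker\Phi$ is a finite-dimensional $G$-invariant real subspace of $X$, and is therefore zero. By compactness of $\cH^k\to\cH^{k-1}$, the term $\|v\|_{k-1}$ can now be dropped.

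(a) Since $\Phi\neq0$, some $\beta^+(w_j)$ is non-zero, so these vectors generate $Y$. The $g\kappa\phi_j$ are linearly independent over $\R$. Thus (a) follows from \eqref{eq:Phi} and Lemma~\ref{lem:Y}.
\end{proof}

\section{The commutator and its parametrix}\label{sec:4}

In this section we invert the commutator on its range, up to lower order terms, by an operator that preserves supports in $\oline B$.

From now on $F$ is regarded as a real vector space, with real dual $F^*$. The form $\Im\la\cdot,\cdot\ra$ identifies $\cH^k$ with the real dual of $\cH^{-k}$. The transpose $\Phi^*$ is defined by $\Im\la\Phi^*\psi,v\ra=\psi(\Phi v)$. It maps compactly supported $F^*$-valued distributions to $\cH^{-\infty}$ and test functions to $\cH^\infty$. By Proposition~\ref{prop:Phi}(b),
\[ \Phi_\Sigma^*=\Phi^*\varrho^t\colon\ \cL^k:=H^{k+n-\frac12}(\Sigma,F^*)\oplus H^{k+n+\frac12}(\Sigma,F^*)\longrightarrow\cH^k \]
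is bounded and surjective. For any open $B\subeq\Sigma$ and $k\in\N_0$, Proposition~\ref{prop:Phi}(a), (P1) and the Hahn--Banach Theorem give
\begin{align}
\sH^k(\cO_B)&=\mbox{the closure of }\Phi_\Sigma^*\big(C_c^\infty(B,F^*)^2\big)\mbox{ in }\cH^k,\label{eq:HB}\\
\sH(\cO_B')'&=\{v\in\cH\colon\supp\Phi_\Sigma v\subeq\oline B\}.\label{eq:AB}
\end{align}

\subsection{The symbol of the commutator}

\begin{lem}\label{lem:Q}
There is a $G$-equivariant differential operator $Q\colon C^\infty(M,F^*)\to C^\infty(M,F)$ with $\Phi\Phi^*=SQ$.
\end{lem}

\begin{proof}
If $\psi$ is a test function supported in $\cO$, then $\Phi^*\psi\in\sH(\cO)''=\sH(\cO)$. By locality \eqref{eq:loc}, $\Phi\Phi^*\psi$ vanishes on $\cO'$. By approximation, the solution $\Phi\Phi^*(\delta_{\be_1}\otimes\ell)$, $\ell\in F^*$, vanishes on the set of points spacelike to $\be_1$. Its data on $\Sigma_0$ are thus supported in $\{\be_1\}$. By (P3) it lies in $S(\mathcal D)$, where $\mathcal D$ is the space of $F$-valued distributions on $M$ supported in $\{\be_1\}$.

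The $H$-module $\mathcal D$ is locally finite. It is semisimple, because $H$ is semisimple for $d\geq3$ and $\fh$ acts diagonalizably for $d=2$. So there is an $H$-map $t\colon F^*\to\mathcal D$ with $St(\ell)=\Phi\Phi^*(\delta_{\be_1}\otimes\ell)$. Let $Q$ be the equivariant differential operator with $Q(\delta_{\be_1}\otimes\ell)=t(\ell)$. The weakly continuous operators $\Phi\Phi^*$ and $SQ$ agree on all $\delta_x\otimes\ell$, hence are equal.
\end{proof}

We form symbols of differential operators by substituting a covector for $\partial$, so that they are real polynomials.

\begin{prop}\label{prop:C}
The operator $C:=\Phi_\Sigma\Phi_\Sigma^*$ is a matrix $(C_{ij})_{i,j=0,1}$ of differential operators on $\Sigma$ of orders at most $2n-1+i+j$. In suitable smooth local frames of $T^*\Sigma$, $F$ and $F^*$, the matrix $c(\xi)$ of the symbols of these orders does not depend on the base point. It has constant rank on $\C^{d-1}\setminus\{0\}$.
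\end{prop}

\begin{proof}
Suppose that $Q$ has order at most $m$. Let $s(\zeta)$ be its symbol of order $m$ at $\be_1$, where $\zeta=(\zeta_0,\xi)\in\R\times\R^{d-1}\cong T^*_{\be_1}M$. It is $H$-equivariant. Write
\[ s(\zeta)\equiv s_0(\xi)+\zeta_0s_1(\xi)\mod\zeta_0^2-\xi^2. \]
Locally on $\Sigma$ choose a smooth map $x\mapsto g_x\in G$ such that $g_x\be_1=x$ and $g_x\be_0$ is the future unit normal. In the frames defined by $g_x$, the symbol of $Q$ is $s$ at every point.

We compute $C=\varrho SQ\varrho^t$ in Gaussian normal coordinates $(t,x)$. The leading part of $\varrho^t(\psi_0,\psi_1)$ is $\psi_0\delta(t)-\psi_1\delta'(t)$. So $\psi_j$ contributes to $Q\varrho^t\psi$ a sum $\sum_r(D_r\psi_j)\delta^{(r)}(t)$, with differential operators $D_r$ on $\Sigma$ of order at most $m+j-r$. Since $SP=0$, we may eliminate the terms with $r\geq2$ by subtracting $P$ applied to expressions of the same type. This preserves the order bounds and reduces the leading symbol modulo $\zeta_0^2-\xi^2$. Finally, by (P3), the data of $S(\chi_0\delta'+\chi_1\delta)$ are $(\chi_0,\chi_1+a\chi_0)$ for a smooth function $a$. It follows that $C_{ij}$ is a differential operator of order at most $m-1+i+j$, with symbol matrix
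\[ c(\xi)=\begin{pmatrix}s_1(\xi)&-s_0(\xi)\\ s_0(\xi)&-\xi^2s_1(\xi)\end{pmatrix}. \]
Up to constant isomorphisms, this is multiplication by $s(\zeta_0,\xi)$ over the ring $\C[\zeta_0]/(\zeta_0^2-\xi^2)$.

The operator $C\colon\cL^0\to\cK^0$ is bounded, so $C_{ij}$ has order at most $2n-1+i+j$. If $m>2n$, then $c=0$, and therefore $s=(\zeta_0^2-\xi^2)s'$ with $s'$ equivariant. By semisimplicity of $\mathcal D$, the polynomial $s'$ is the symbol of an equivariant operator $Q'$. We may then replace $Q$ by $Q-PQ'$, which has order less than $m$. So we may take $m=2n$.

For $d=2$ the rank is constant by homogeneity. For $d\geq3$ the connected group $H_\C\cong\SO_d(\C)$ is transitive on the non-zero complex null covectors, by Witt's Theorem. So the complexification of $s$ has the same rank $r$ at all of them. If $\xi^2\neq0$, then $c(\xi)$ is equivalent to $s(\sqrt{\xi^2},\xi)\oplus s(-\sqrt{\xi^2},\xi)$ and has rank $2r$.

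If $\xi^2=0$ and $\xi\neq0$, then $s_0(\xi)=s(0,\xi)$ and $s_1(\xi)=\partial_{\zeta_0}s(0,\xi)$. Choose $\eta\in\C^{d-1}$ with $\eta\cdot\xi=1$. The element $y\in\fh_\C$ acting by $(\zeta_0,\xi')\mapsto(\eta\cdot\xi',\zeta_0\eta)$ maps $(0,\xi)$ to $(1,0)$. Equivariance therefore gives $s_1(\xi)=ys_0(\xi)-s_0(\xi)y$. One row and one column operation remove the upper left block of $c(\xi)$, so the rank is again $2r$.
\end{proof}

\subsection{A support preserving parametrix}

\begin{thm}[Parametrix Theorem]\label{thm:T}
Let $B\subeq\Sigma$ be a Lipschitz domain. There is an operator $\Pi$, bounded from $\cK^k$ to $\cL^k$ for all $k$ and preserving the property of being supported in $\oline B$, such that
\[ T:=\Phi_\Sigma^*\Pi\Phi_\Sigma=1-R,\quad\mbox{with}\quad R\colon\cH^k\to\cH^{k+1}\ \mbox{bounded for all }k. \]
Moreover, $T\big(\sH(\cO_B')'\cap\cH^k\big)\subeq\sH^k(\cO_B)$ for $k\in\N_0$.
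\end{thm}

\begin{proof}
Let $(\chi_r)$ be a finite partition of unity on $\Sigma$, subordinate to sets $V_r$ as in \eqref{eq:cone}, with charts on which the frames of Proposition~\ref{prop:C} exist. Apply Lemma~\ref{lem:null} to $c(\xi)$. In a chart, each monomial of degree $N$ in the cotangent coordinates is a smooth linear combination of such monomials in the frame coordinates. So in the $r$-th chart there are real symbols $b_{r,\alpha}(x,\xi)$, polynomial in $\xi$ with blocks of degree $N+1-2n-i-j$, such that
\[ c\,b_{r,\alpha}\,c=\xi^\alpha c\quad\mbox{for}\quad|\alpha|=N. \]
Let $k_{r,\alpha}$ be the kernels of Lemma~\ref{lem:kernel} for the cone of $V_r$, with supports so small that \eqref{eq:cone} applies and that $\supp\chi_r+\supp k_{r,\alpha}$ lies in the chart. Put
\[ \Pi f:=\sum_r\sum_{|\alpha|=N}b_{r,\alpha}(x,\partial)\big(k_{r,\alpha}*(\chi_rf)\big). \]
The blocks of $\Pi$ are pseudodifferential operators of order $1-2n-i-j$, so $\Pi\colon\cK^k\to\cL^k$ is bounded. By \eqref{eq:cone}, it preserves supports in $\oline B$. Modulo lower order, the $r$-th summand of $C\Pi C$ has the Fourier symbol
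\[ \chi_r(x)\sum_\alpha\hat k_{r,\alpha}(\xi)(i\xi)^\alpha\,c(x,i\xi)\equiv\chi_r(x)c(x,i\xi). \]
Hence
\[ \Phi_\Sigma R\Phi_\Sigma^*=C-C\Pi C\colon\cL^k\to\cK^{k+1} \]
is bounded. For smooth $\psi$, Proposition~\ref{prop:Phi}(b) now gives $\|R\Phi_\Sigma^*\psi\|_{k+1}\lesssim\|\psi\|_{\cL^k}$, and this extends to all $\psi\in\cL^k$ by density. Since $\Phi_\Sigma^*\colon\cL^k\to\cH^k$ is surjective, hence open, $R\colon\cH^k\to\cH^{k+1}$ is bounded.

If $v\in\sH(\cO_B')'\cap\cH^k$, then $\Pi\Phi_\Sigma v$ is supported in $\oline B$ by \eqref{eq:AB}. It is thus a limit in $\cL^k$ of test functions on $B$, and $Tv\in\sH^k(\cO_B)$ by \eqref{eq:HB}.
\end{proof}

\section{Duality of the net}\label{sec:5}

In this section we prove Theorem~\ref{thm:main} for irreducible $U$. We fix a Lipschitz diamond $\cO=\cO_B$. For a topological $\g$-module $\cA$, let $\cA^\circ$ be the sum of the finite-dimensional submodules of its continuous dual.

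\subsection{The defect as a finite-dimensional module}\label{ss:fin}

Put $\sA^k:=\sH(\cO')'\cap\cH^k$ and $\sH^k:=\sH^k(\cO)$ for $0\leq k\leq\infty$. Locality gives $\sH^k\subeq\sA^k$. The spaces $\sH^\infty$ and $\sA^\infty$ are $\g$-invariant, because $\sH_0(\cO)$ and $\sH_0(\cO')$ are.

\begin{prop}\label{prop:fin}
The defect $\sD(\cO)$ is finite-dimensional, the natural map $\sA^\infty/\sH^\infty\to\sD(\cO)$ is bijective, and $\sD(\cO)^*\cong(\sA^\infty)^\circ$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:T}, $T\sA^k\subeq\sH^k$, so $R=1-T$ maps $\sA^k$ into $\sA^{k+1}$. It also maps $\sH_0(\cO)$ into $\sH^{k+1}$, hence $\sH^k$ into $\sH^{k+1}$ by continuity. Thus $R$ induces a bounded inverse of the natural map $\sA^{k+1}/\sH^{k+1}\to\sA^k/\sH^k$. The latter map is compact. So all these quotients are finite-dimensional and isomorphic to $\sA^0/\sH^0=\sD(\cO)$.

In particular $\sA^\infty\cap\sH^0=\bigcap_k\sH^k=\sH^\infty$, which proves injectivity. Given $v_0\in\sA^0$, define $v_{k+1}=Rv_k+y_k\in\sA^{k+1}$, where $y_k\in\sH_0(\cO)$ satisfies $\|y_k-Tv_k\|_k\leq2^{-k}$. Then $v_{k+1}-v_k=y_k-Tv_k\in\sH^k$. The sequence converges to an element of $\sA^\infty\cap(v_0+\sH^0)$, which proves surjectivity.

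Clearly $(\sA^\infty/\sH^\infty)^*\subeq(\sA^\infty)^\circ$. Conversely, an element of $(\sA^\infty)^\circ$ vanishes on $\dd U(I)\sA^\infty$ for some ideal $I$ of finite codimension. By Lemma~\ref{lem:Y} it vanishes on $\sH_0(\cO)$, hence on $\sH^\infty$.
\end{proof}

\subsection{Tensoring with finite-dimensional modules}

To use the translation principle, we describe $\sA^\infty$ without reference to $J$ or to the scalar product.

Let $Z$ be a direct summand of a finite sum of smooth representations $\cH_\pi^\infty\otimes E$, with $\pi$ irreducible unitary and $E$ a finite-dimensional $G_\C$-module. Let $Z^\vee$ be its $K$-finite dual. By Subsection~\ref{ss:net}, applied to $\tilde\pi$, the function $t\mapsto\ell(\exp(-th)v)$ extends holomorphically to $|\Im t|<\pi/2$ for $\ell\in Z^\vee$ and $v\in Z$. Its limits for $t\to\pm\pi i/2$ along the imaginary axis define continuous functionals $\ell^\pm(v)$. We put
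\[ \hat Z:=Z\times Z,\qquad g(v,v'):=(gv,\tau g\tau\,v'),\qquad\hat\ell(v,v'):=\ell^+(v)-\ell^-(v'). \]
By \eqref{eq:beta}, the map $\ell\mapsto\hat\ell$ intertwines $x\in\g_\C$ with $\Ad(\kappa)x$. Define the closed $\g$-submodule
\[ \cA(Z):=\{\bv\in\hat Z\colon\hat\ell(g^{-1}\bv)=0\ \mbox{ for all }\ell\in Z^\vee,\ g\in q^{-1}(\cO')\}. \]
This construction respects isomorphisms and direct sums.

\begin{lem}\label{lem:A}
\begin{itemize}
\item[\rm(a)] For irreducible $U$, the module $\cA(\cH^\infty)$ is the complexification of $\sA^\infty$. This remains true if $\cO'$ is replaced by any open set.
\item[\rm(b)] $\cA(Z\otimes E)^\circ\cong\cA(Z)^\circ\otimes E^*$.
\item[\rm(c)] If $Z$ has generalized infinitesimal character $\chi$, then $\cA(Z)^\circ$ is a sum of duals of simple finite-dimensional modules with infinitesimal character $\chi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The equivariant map $v\mapsto(v,Jv)$ identifies $\cH^\infty$ with a real form of $\cH^\infty\times\cH^\infty$. The functionals $\ell=\la w,\cdot\ra$, $w\in X^J$, span the $K$-finite dual. They satisfy $\ell^\pm=\la\beta^\pm(w),\cdot\ra$, so that $\hat\ell(g^{-1}(v,Jv))=2i\Im\la U(g)\beta^+(w),v\ra$.

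(b) The map $(v,v')\otimes e\mapsto(v\otimes e,v'\otimes\tau e)$ is a $G$-isomorphism $\hat Z\otimes E\to\widehat{Z\otimes E}$. We have $(\ell\otimes e^*)^\pm=\ell^\pm\otimes(e^*\circ\kappa^{\mp1})$ and $\kappa\tau=\kappa^{-1}$. So $\widehat{\ell\otimes e^*}$ corresponds to $\hat\ell\otimes(e^*\circ\kappa^{-1})$, and $\cA(Z\otimes E)\cong\cA(Z)\otimes E$. Contracting a finite-dimensional submodule of the dual of this module with $E$ gives a finite-dimensional submodule of the dual of $\cA(Z)$. This implies (b).

(c) As $\tau$ lies in the connected group $G_\C$, the module $\hat Z$ also has generalized infinitesimal character $\chi$. Now use Weyl's Theorem.
\end{proof}

\subsection{Differential forms}

\begin{prop}\label{prop:forms}
Let $Z=Z_p$ with $p<d/2$, or $Z=Z_p^\pm$ with $p=d/2$. Then $\cA(Z)^\circ$ is a trivial $\g$-module of dimension $\sum_{j\in\{p,d-p\}}\tilde b_{j-1}(B)$.
\end{prop}

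\begin{proof}
Triviality follows from Lemma~\ref{lem:A}(c). We first work with $Z_p$ for any $p\leq d/2$. Let $\cM$ be the space of smooth complex $p$-forms $u$ on $M$ for which $u$ and $*u$ are exact.

{\bf Step 1: Cauchy data.} We claim that pull-back to $\Sigma$ defines an isomorphism
\begin{equation}\label{eq:max}
\cM\to\dd\Omega^{p-1}(\Sigma)\oplus\dd\Omega^{d-p-1}(\Sigma),\qquad u\mapsto(u|_\Sigma,(*u)|_\Sigma).
\end{equation}
The two pull-backs determine all components of $u$ along $\Sigma$, and $(\dd+\dd^*)u=0$ then determines the normal derivative. By (P1) for $\dd\dd^*+\dd^*\dd$, the map is injective, and $u$ vanishes on $\cO'$ if and only if both pull-backs are supported in $\oline B$.

Given $\alpha_1\in\Omega^{p-1}(\Sigma)$ and $\alpha_2\in\Omega^p(\Sigma)$, solve $(\dd\dd^*+\dd^*\dd)\psi=0$ with Cauchy data $(0,\dd t\wedge\alpha_1+\alpha_2)$, where $t$ is the normal coordinate. Then $u=\dd\dd^*\psi=-\dd^*\dd\psi$ lies in $\cM$, and
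\begin{equation}\label{eq:pot}
(u|_\Sigma,(*u)|_\Sigma)=(\pm\dd\alpha_1,\pm\dd{*_\Sigma}\alpha_2).
\end{equation}
This proves the claim. By (P2), $\cM$ is a smooth Fr\'echet representation of moderate growth.

{\bf Step 2: $\hat Z_p\cong\cM$.} By (C1), there is a $K$-map $\gamma\colon\Lambda^p\fp_\C\to Z_p^\vee$ whose image generates $Z_p^\vee$. For a unitary module with trivial Casimir eigenvalue, all $(\g,K)$-cochains are closed (\cite[\S II.3]{BW00}). So $\gamma$ and $\gamma\circ*$ are cocycles. Transporting them by $\ell\mapsto\hat\ell$ and $\Ad(\kappa)$ gives $(\g,\fh)$-cocycles with values in the dual of $\hat Z_p$. Therefore
\[ (\Psi\bv)(gy_1\be_1,\ldots,gy_p\be_1):=\hat\ell(g^{-1}\bv),\qquad\ell=\gamma\big(\Ad(\kappa)^{-1}(y_1\wedge\cdots\wedge y_p)\big),\quad y_i\in\fq, \]
defines a continuous $G$-map $\Psi$ from $\hat Z_p$ to the closed and coclosed $p$-forms on $M$. Its values lie in $\cM$, because $G$ acts trivially on the cohomology of $M$ and $\hat Z_p$ has no trivial quotient.

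By differentiating in $g$, we see that $\Psi\bv$ vanishes on an open set if and only if all functions $\hat\ell(g^{-1}\bv)$, $\ell\in Z_p^\vee$, vanish on its inverse image. Apply this to $M$ itself. Since $\sH(M)'=0$ for non-trivial irreducible $U$ by Proposition~\ref{prop:Phi}, Lemma~\ref{lem:A}(a) shows that $\Psi$ is injective.

For $\Sigma=\Sigma_0$, the first summand in \eqref{eq:max} is $Z_p$ as a $K$-module, and $\dd{*_\Sigma}$ maps the second isomorphically onto the first. The two factors of $\hat Z_p$ are also isomorphic to $Z_p$ as $K$-modules, because ${\rm O}_d(\R)$ acts on $Z_p$. The multiplicities are finite, so $\Psi$ is bijective on $K$-finite vectors. By the Casselman--Wallach Theorem it is an isomorphism. Consequently
\[ \cA(Z_p)\cong\mathcal B^p\oplus\mathcal B^{d-p},\qquad\mathcal B^j:=\Omega^j_{\oline B}\cap\dd\Omega^{j-1}(\Sigma), \]
where $\Omega^j_{\oline B}$ denotes the smooth $j$-forms on $\Sigma$ supported in $\oline B$.

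{\bf Step 3: Topology.} Gluing the inward directions from \eqref{eq:cone} gives a vector field on $\Sigma$ whose flow maps $\oline B$ into $B$ for positive times. By the homotopy formula for this flow, $\Omega^\bullet_{\oline B}$ has the same cohomology as $\Omega_c^\bullet(B)$. For $1\leq j\leq d-1$, Poincar\'e duality then gives
\[ \mathcal B^j/\dd\Omega^{j-1}_{\oline B}\cong\ker\big(H_c^j(B)\to H^j(\Sigma)\big)\cong\tilde H_{d-1-j}(B,\C). \]
So $\mathcal N:=\dd\Omega_{\oline B}^{p-1}\oplus\dd\Omega_{\oline B}^{d-p-1}$ has codimension $\tilde b_{d-p-1}(B)+\tilde b_{p-1}(B)$ in $\cA(Z_p)$. Being a continuous image of a Fr\'echet space and of finite codimension, it is closed.

{\bf Step 4: $\cA(Z_p)^\circ$ is the annihilator of $\mathcal N$.} Let $u\in\cM$ vanish on $\cO'$, and let $y$ be a Killing field. The Lie derivatives of $u$ and $*u$ along $y$ are $\dd(i_yu)$ and $\dd(i_y{*u})$. Hence $\g\cA(Z_p)\subeq\mathcal N$, and every functional vanishing on $\mathcal N$ is invariant.

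Conversely, let $\theta$ be a continuous invariant functional on $\cA(Z_p)$, and let $S$ now be the causal propagator on $p$-forms. Then $\varphi\mapsto\theta(\dd\dd^*S\varphi)$, $\varphi\in\Omega_c^p(\cO)$, is a $\g$-invariant distributional $p$-form on $\cO$. As the Killing fields span each tangent space, this form is smooth. Its value at each point is fixed by the isotropy algebra $\mathfrak{so}_{1,d-1}(\R)$. Since $0<p<d$, it is zero. By (P3) and \eqref{eq:pot}, $\theta$ vanishes on $\dd\Omega_c^{p-1}(B)\oplus\dd\Omega_c^{d-p-1}(B)$, which is dense in $\mathcal N$.

This proves the proposition for $p<d/2$. For $p=d/2$, (C1) implies that $\Psi$ maps the modules $\hat Z_p^\pm$ onto the two eigenspaces of $*$ in $\cM$. On each of them, the second component in \eqref{eq:max} is a fixed multiple of the first, and the first is arbitrary. So each contributes $\tilde b_{p-1}(B)$.
\end{proof}

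\subsection{The Duality Theorem for irreducible representations}

\begin{proof}[Proof of Theorem~\ref{thm:main} for irreducible $U$]
If $U|_G$ is trivial, then $\sH(\cO)=\sH(\cO')=\cH^J$, and both sides vanish. Otherwise, Proposition~\ref{prop:fin} and Lemma~\ref{lem:A}(a) give
\[ \dim_\R\sD(\cO)=\sum_\pi m_U(\pi)\dim_\C\cA(\cH_\pi^\infty)^\circ. \]
If $\pi$ is not cohomological, then $\cA(\cH_\pi^\infty)^\circ=0$ by Lemma~\ref{lem:A}(c). If it is, choose $Z$ as in (C2). By Lemma~\ref{lem:A}(b) and Proposition~\ref{prop:forms}, $\cA(Z\otimes E_\pi)^\circ$ is a multiple of $E_\pi^*$, of total dimension $\vartheta_\pi(B)$. Decompose $Z\otimes E_\pi$ according to generalized infinitesimal characters. By Lemma~\ref{lem:A}(c), only the summand $\cH_\pi^\infty$ contributes. Hence $\dim\cA(\cH_\pi^\infty)^\circ=\vartheta_\pi(B)$.
\end{proof}

\begin{exs}
(a) Let $d=2$, let $U|_G$ be the discrete series representation of lowest weight $k\in\N$, and let $B$ consist of $r$ arcs. The defect has dimension $(2k-1)(r-1)$.

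(b) Let $d=4$. The principal and complementary series of every spin satisfy duality on all Lipschitz diamonds. If $U$ is irreducible and contains a discrete series representation $\pi$, then it contains both helicities, and the defect has dimension $2\dim E_\pi\cdot b_1(B)$. For a solid torus this is $2$ for the photon, $10$ for the partially massless spin two field, and $20$ for the graviton. These numbers agree with the counts of electric and magnetic charges in \cite{HR15,BCM22}.
\end{exs}

\section{Reducible representations and irregular regions}\label{sec:6}

In this section we remove the assumption of irreducibility, and show that boundary regularity cannot be removed.

\subsection{Reducible representations}\label{ss:red}

A {\it double cone} is a $G$-translate of $\cO_B$, where $B\subeq\Sigma_0$ is an open ball of radius less than $\pi/2$. For any antiunitary representation $U$ on a separable Hilbert space we put, following \cite{BGL02,MN24},
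\[ \sH^{\max}(\cC):=\bigcap_{g\in G,\ gW\supseteq\cC}U(g)\sV, \]
and we let $\sH_U(\cO)$ be the closed span of the spaces $\sH^{\max}(\cC)$ for all double cones $\cC\subeq\cO$. This is the net meant in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:red}
If $U$ is a finite sum of irreducible representations, then $\sH^{\max}(\cC)=\sH(\cC)$ for every double cone, and $\sH_U=\sH$. For every $U$, the net $\sH_U$ is additive and local, and $\sH_U(W)=\sV$.
\end{prop}

\begin{proof}
For the first assertion we may assume that $U$ is irreducible and non-trivial, and that $\cC=\cO_B$ with $B\subeq\Sigma_0$. The inclusion $\sH(\cC)\subeq\sH^{\max}(\cC)$ is clear. Each point of $\Sigma_0\setminus\oline B$ lies in an open hemisphere disjoint from $B$, and the wedge over the opposite hemisphere contains $\cC$. By locality and \eqref{eq:AB}, it follows that $\sH^{\max}(\cC)\subeq\sH(\cC')'$. The latter space is $\sH(\cC)$ by Section~\ref{sec:5}. Additivity of $\sH$ now gives $\sH_U=\sH$.

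For general $U$ we may pass to $U\oplus U$. If $U|_G=\int^\oplus\pi_x$ is a decomposition into irreducibles, then $U\oplus U\cong\int^\oplus\tilde\pi_x$, and $\sV$ decomposes accordingly. Symplectic complements, countable intersections and countable closed spans of decomposable real subspaces are formed fiberwise (cf.\ \cite{MN24}). By strong continuity, the intersection defining $\sH^{\max}(\cC)$ may be taken over a countable dense set of elements $g$. So it equals $\int^\oplus\sH_x(\cC)$, where $\sH_x$ is the net of $\tilde\pi_x$.

If $\cO$ is the union of countably many double cones $\cC_j$, the spaces $\sH^{\max}(\cC_j)$ therefore span a dense subspace of $\int^\oplus\sH_x(\cO)$. Any double cone in $\cO$ may be added to this family. Hence
\begin{equation}\label{eq:int}
\sH_{U\oplus U}(\cO)=\int^\oplus\sH_x(\cO),
\end{equation}
and the three properties are inherited from the fibers.
\end{proof}

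\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Both sides of the formula double when $U$ is replaced by $U\oplus U$. By \eqref{eq:int}, the real orthogonal complement of $\sH(\cO_B)$ in $\sH(\cO_B')'$ is then the direct integral of the corresponding spaces for the $\tilde\pi_x$. These vanish unless $\pi_x$ is cohomological. By (C2), there are only countably many cohomological classes. So the corresponding part of the integral is a direct sum of irreducible representations, and the rest has no cohomological subrepresentation. The formula thus follows from the irreducible case.

For (a) of the corollary, note that by (C1) each of $\tilde b_0,\ldots,\tilde b_{d-2}$ occurs in some $\vartheta_\pi$, and that the higher Betti numbers of $B$ vanish. For (b), a tubular neighborhood $B$ of $\bS^{p-1}\subeq\Sigma_0$ has $\vartheta_\pi(B)>0$ whenever $p(\pi)=p$.
\end{proof}

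\subsection{Irregular regions}

The next construction is modeled on the Swiss cheese sets in the theory of Sobolev spaces (cf.\ \cite{Po72}).

\begin{thm}\label{thm:rough}
For every non-trivial irreducible $U$ there is an open set $B\subeq\Sigma_0$ such that $\cO_B$ and $\cO_B'$ are non-empty, $\cO_B''=\cO_B$, and $\sH(\cO_B)\neq\sH(\cO_B')'$.
\end{thm}

\begin{proof}
For open $A\subeq\Sigma_0$, write $\sH[A]=\sH(\cO_A)$, and let $e_A$ be the real orthogonal projection onto this space.

First we show that $v\in\cH$ vanishes if $\Phi_{\Sigma_0}v$ is supported in one point. After a rotation, the point lies on the edge of $W$. By \eqref{eq:AB} and duality for wedges, $v\in\sV\cap\sV'$. So $v$ is fixed by the modular group $U(\exp\R h)$, and $v=0$ by the Howe--Moore Theorem.

Next, let $A$ be a finite union of small open balls with disjoint closures, let $\Lambda\subeq\Sigma_0\setminus\oline A$ be finite and non-empty, and let $B_r(z)$ be the ball of radius $r$ around $z$. For $A_r=A\cup\bigcup_{z\in\Lambda}B_r(z)$ we claim that
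\begin{equation}\label{eq:shrink}
\bigcap_{r>0}\sH[A_r]=\sH[A].
\end{equation}
Fix a small $r$, and take $T$ from Theorem~\ref{thm:T} for $A_r$. The subspace $\sH[A]+\sum_z\sH[B_r(z)]$ is dense in $\sH[A_r]$ by \eqref{eq:HB}. It contains $T\sH[A_r]$, because $\Pi\Phi_{\Sigma_0}v$ splits according to the components of $\oline{A_r}$. As $R$ is compact, $T\sH[A_r]$ is closed and of finite codimension in $\sH[A_r]$. So the sum is all of $\sH[A_r]$. A vector in the left side of \eqref{eq:shrink} has data supported in $\oline A\cup\Lambda$. Its summands in the spaces $\sH[B_r(z)]$ thus have point support, and vanish. This proves \eqref{eq:shrink}. In particular $e_{A_r}\to e_A$ strongly as $r\to0$.

Fix a unit vector $v$ and put $A^0=\emptyset$. Given $A^{k-1}$, choose two disjoint finite subsets of $\Sigma_0\setminus\oline{A^{k-1}}$, each $\frac1k$-dense in $\Sigma_0\setminus A^{k-1}$. Form $A^k$ by adding small balls around their points, labeled $1$ and $2$ respectively. By \eqref{eq:shrink}, the radii can be chosen so that all closures remain disjoint and
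\[ \|e_{A^k}v\|<\tfrac12,\qquad\|e_{A^k}(iv)\|<\tfrac12. \]
Let $B_j$ be the union of all balls with label $j$. Every point outside $B_1\cup B_2$ lies in $\oline{B_1}\cap\oline{B_2}$. Hence $\cO_{B_1}'=\cO_{B_2}$ and $\cO_{B_2}'=\cO_{B_1}$. By \eqref{eq:HB}, both $\sH[B_j]$ lie in the closure of $\bigcup_k\sH[A^k]$. If $\sH[B_1]=\sH[B_2]'$, then $\cH$ is the real orthogonal sum of $\sH[B_1]$ and $i\sH[B_2]$. This gives the contradiction
\[ 1=\|e_{B_1}v\|^2+\|e_{B_2}(iv)\|^2\leq\tfrac12.\qedhere \]
\end{proof}

\section{Perspectives}\label{sec:7}

{\bf Boundary regularity.} We have not determined the weakest regularity of $\partial B$ under which Theorem~\ref{thm:main} holds. Nor do we treat causally complete regions without a base in a smooth spacelike Cauchy surface.

{\bf Covering groups.} For representations of ${\rm Spin}_{1,d}(\R)$ one expects a twisted version of the Duality Theorem, with spinorial modules $E_\pi$. The relation $\kappa^4=1$, which we used in Sections~\ref{sec:3} and~\ref{sec:5}, then acquires a sign.

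\appendix
\section{Two lemmas on symbols}

\begin{lem}\label{lem:null}
Let $c=(c_{ij})_{i,j=0,1}$ be a block matrix of real polynomials on $\R^e$, with $c_{ij}$ homogeneous of degree $2n-1+i+j$. Suppose that $c$ has constant rank on $\C^e\setminus\{0\}$. Then there are $N\in\N$ and real polynomial matrices $b_\alpha$, $|\alpha|=N$, with blocks homogeneous of degree $N+1-2n-i-j$, such that $cb_\alpha c=\xi^\alpha c$.
\end{lem}

\begin{proof}
Let $r$ be the rank, which we may assume to be positive. Let $\mu\neq0$ be an $r\times r$ minor, and let $b^\mu$ be the adjugate of the corresponding submatrix, extended by zeros. Then $cb^\mu c=\mu c$ at all points where $\mu\neq0$, hence everywhere. The minors have no common zero in $\C^e\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $N\geq1$. Form the corresponding combinations of the $b^\mu$, and take real parts and homogeneous components.
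\end{proof}

\begin{lem}[cf.\ \cite{Sm70}]\label{lem:kernel}
Let $\Gamma\subeq\R^e$ be a non-empty open cone and $N\in\N$. There are real functions $k_\alpha$, $|\alpha|=N$, with arbitrarily small compact supports in $\Gamma\cup\{0\}$, such that $\hat k_\alpha$ is a symbol of order $-N$ and $\sum_\alpha\partial^\alpha k_\alpha-\delta\in C_c^\infty(\R^e)$.
\end{lem}

\begin{proof}
For a test function $f$ and a unit vector $\omega$, Taylor's formula gives
\[ f(x)=\frac1{(N-1)!}\int_0^\infty r^{N-1}\big((\omega\cdot\nabla)^Nf\big)(x-r\omega)\,dr. \]
Average over $\omega$ against a real $\chi\in C_c^\infty(\Gamma\cap\bS^{e-1})$ of integral one. This gives $\delta=\sum_\alpha\partial^\alpha k_\alpha^0$ with
\[ k_\alpha^0(y)=\frac N{\alpha!}\,y^\alpha|y|^{-e}\chi(y/|y|). \]
These functions are smooth away from $0$ and homogeneous of degree $N-e$. Multiply them by a cut-off function equal to $1$ near $0$.
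\end{proof}

\end{document}
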